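\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}

\begin{document}
\title{An exact clique-to-clique theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LS(n,e)$ be the Lov\'asz--Simonovits graph with $n$ vertices and $e$ edges. We prove that, for all $2\le s<t$ and all $n$ and $e$, an $n$-vertex graph with at least as many $s$-cliques as $\LS(n,e)$ has at least as many $t$-cliques as $\LS(n,e)$. Between consecutive values of $e$, the linearly interpolated bound holds. This is the exact form of the asymptotic theorem of Ma, Wang and Zhu and of Li, Liu and Zhang. The proof is an induction on the clique size that starts from the exact triangle theorem of Hou, Hu and Wang.
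\end{abstract}

\section{Introduction}

Write $k_r(G)$ for the number of $r$-cliques in a graph $G$, and $T_p(n)$ for the $p$-partite Tur\'an graph on $n$ vertices. By the theorems of Tur\'an~\cite{T} and Zykov~\cite{Z}, no $K_t$-free graph on $n$ vertices has more $s$-cliques than $T_{t-1}(n)$. Past this threshold, one asks how many $t$-cliques a given number of $s$-cliques forces. Bollob\'as~\cite{B} showed that $(k_s(G),k_t(G))$ never lies below the polygon through the points given by the graphs $T_p(n)$. This answers the question exactly at the Tur\'an graphs.

The candidates in between go back to Lov\'asz and Simonovits~\cite{LS}. Given $0<e\le\binom n2$, choose $p$ with $k_2(T_p(n))<e\le k_2(T_{p+1}(n))$. Let $b$ be the least positive integer such that joining an independent set of size $b$ to $T_p(n-b)$ gives at least $e$ edges. Delete edges between this set and a fixed smallest class of $T_p(n-b)$ until $e$ remain, and call the result $\LS(n,e)$. Let $\LS(n,0)$ be edgeless. The numbers
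\[
h_r(n,e)=k_r(\LS(n,e))
\]
do not depend on which edges were deleted. We extend $h_r(n,\cdot)$ to the real interval $[0,\binom n2]$ by linear interpolation.

Put $F_r(\gamma)=\lim_{n\to\infty}h_r(n,\gamma n^2)/n^r$. The bound $k_r(G)/n^r\ge F_r(k_2(G)/n^2)$ is due to Razborov~\cite{Ra} for $r=3$, to Nikiforov~\cite{N} for $r=4$, and to Reiher~\cite{Re} in general. It was recently extended to every pair of cliques. Below, $F_s^{-1}(y)=\max\{\gamma:F_s(\gamma)\le y\}$.

\begin{theorem}[Ma--Wang--Zhu~\cite{MWZ}, Li--Liu--Zhang~\cite{LLZ}]\label{thm:asym}
If $2\le s<t$, then every $n$-vertex graph $G$ satisfies $k_t(G)/n^t\ge F_t\bigl(F_s^{-1}(k_s(G)/n^s)\bigr)$.
\end{theorem}

Blekherman and Raymond~\cite{BR} went on to prescribe the edge density as well. All these bounds treat the class sizes as real numbers, and they are sharp only asymptotically in general.

Work on the exact problem has concentrated on $s=2$. The exact conjecture of Lov\'asz and Simonovits amounts to saying that $h_r(n,e)$ is the true minimum for large $n$; see~\cite{LP}. They proved it just above each Tur\'an number~\cite{LS}. Liu, Pikhurko and Staden~\cite{LPS} proved it for triangles at densities bounded away from one. In a recent preprint, Hou, Hu and Wang~\cite{HHW} proved it for every fixed $r$ and large $n$, and also when $r$ is at most a small constant times $p$. For triangles they need no assumption on $n$.

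\begin{theorem}[Hou--Hu--Wang {\cite[Theorem~1.2(i)]{HHW}}]\label{thm:HHW}
Every graph with $n$ vertices and $e$ edges has at least $h_3(n,e)$ triangles.
\end{theorem}

Our main result is an exact theorem for every pair of cliques and every order.

\begin{theorem}\label{thm:main}
Let $2\le s<t$ and $n\ge1$ be integers, and let $x\in[0,\binom n2]$. For every $n$-vertex graph $G$,
\[
k_s(G)\ge h_s(n,x)\quad\Longrightarrow\quad k_t(G)\ge h_t(n,x).
\]
\end{theorem}

For each integer $x$ the bound is attained by $\LS(n,x)$. There is no restriction on the density, and $s$ and $t$ may grow with $n$. Applying the theorem to large balanced blow-ups of $G$ gives Theorem~\ref{thm:asym}. The case $s=2$ gives the formula of~\cite{HHW} for every $n$, but our main concern is $s\ge3$. Theorem~\ref{thm:HHW} is the only one of the results above that the proof uses.

Define the \emph{$r$-th position} of an $n$-vertex graph $G$ by
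\[
x_r(G)=\max\Bigl\{x\in\bigl[0,\tbinom n2\bigr]:h_r(n,x)\le k_r(G)\Bigr\}.
\]
Theorem~\ref{thm:main} is equivalent to the following exact version of the hierarchy in~\cite{MWZ}.

\begin{corollary}\label{cor}
Every graph $G$ satisfies $k_2(G)=x_2(G)\le x_3(G)\le x_4(G)\le\cdots$.
\end{corollary}

Section~\ref{sec:poly} restates the problem in terms of clique polynomials, and Section~\ref{sec:overview} outlines the argument. The auxiliary lemmas are in Section~\ref{sec:aux} and the induction is in Section~\ref{sec:proof}. Section~\ref{sec:conc} describes what remains open.

\section{Clique Polynomials and Exact Lifting}\label{sec:poly}

We identify a graph $G$ with its clique polynomial $\sum_{j\ge0}k_j(G)X^j$, and a vertex set with the subgraph it induces. For any polynomial $F$, let $k_j(F)$ be the coefficient of $X^j$, and call $|F|=k_1(F)$ the \emph{order} of $F$. The join of two graphs is their product. The neighborhood $N(v)$ is the \emph{link} of $v$, and $G=(G-v)+XN(v)$.

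Let $p\ge1$, $j\ge0$ and $D=\lfloor j/p\rfloor$. Removing a smallest class from $T_p(j)$ leaves $C_p(j)=T_{p-1}(j-D)$, where $T_0(0)=1$. Thus
\[
T_p(j)=C_p(j)(1+DX),\qquad T_p(j+1)=C_p(j)(1+(D+1)X).
\]
Define $V_p^n(j)=T_p(j)(1+(n-j)X)$ and $j_p(n)=n-\lfloor n/(p+1)\rfloor$. Then
\begin{equation}\label{eq:step}
V_p^n(j)-V_p^n(j+1)=(D-n+j+1)\,X^2C_p(j),
\end{equation}
and the scalar on the right is positive for $j\ge j_p(n)$.

Let $\cL_p^n$ be the polygonal path through the points $V_p^n(j)$ with $j\ge j_p(n)$. It starts at $T_{p+1}(n)$ and reaches $T_p(n)$ at $j=n$. After that its vertices are no longer graphs. All coefficients are non-increasing along it.

The portions with $j\le n$, for $p=1,\dots,n-1$, fit together into one path from the edgeless graph to $K_n$. Let $L_n(x)$ be the point of this path with $k_2=x$, and let $\dot L_n(x)$ be its right derivative in $x$, which has the form $X^2C_p(j)$. Then $L_n(e)=\LS(n,e)$ for integers $e$, and $h_r(n,x)=k_r(L_n(x))$. Each $L_n(x)$ is a product of factors $1+aX$, with $a$ a positive integer, and one \emph{block}. By a block we mean a polynomial
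\[
1+uX+zX^2,\qquad u\in\mathbb Z_{\ge0},\quad 0\le z\le\lfloor u^2/4\rfloor .
\]
In particular $L_n(x)$ is real-rooted.

The function $h_r(n,\cdot)$ vanishes up to $k_2(T_{r-1}(n))$ and is strictly increasing afterwards. We define the positions $x_r(F)$ of a polynomial of order $n$ with nonnegative coefficients just as for graphs. Say that $F$ \emph{lifts at $r$} if some $x$ satisfies $h_r(n,x)=k_r(F)$ and $h_{r+1}(n,x)\le k_{r+1}(F)$. For a graph, this means precisely that $x_r\le x_{r+1}$. So Theorem~\ref{thm:main} reduces to the following statement.

\begin{theorem}[Exact lifting]\label{thm:lift}
Every graph lifts at every $r\ge2$.
\end{theorem}

The case $r=2$ is Theorem~\ref{thm:HHW}.

\section{Proof Overview}\label{sec:overview}

The outer scheme is that of Ma, Wang and Zhu~\cite{MWZ}, also used in~\cite{LLZ}. One applies the previous case to every link, sums over the vertices, and bounds the number of edges by the earlier cases. The continuation of $\cL_p^n$ to a class of negative size is a discrete version of their extension lemma~\cite[Lemma~4.2]{MWZ}.

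In the weighted setting, Lagrange multipliers put all links on one line in the $(k_{r-1},k_r)$-plane. Here that tool is unavailable, and its conclusion is false even for $\LS(n,e)$. Classes of sizes $D$ and $D+1$ give links on two different faces of the polyhedral surface formed by the paths $\cL_{p-1}^d$. We replace it by three steps, applied to a smallest counterexample $G$.

First, we show that every link corresponds to one of these two faces, and that vertices corresponding to different faces are adjacent. For this we delete the vertices outside a set that optimizes a certain ratio. A related choice of a vertex, followed by deletion of its non-neighborhood, appears in the triangle argument of~\cite[Section~3.2]{HHW}. We optimize over arbitrary sets.

Second, summing over the links shows that both faces occur, so $G$ is a join. A finer count shows that $x_r(G)<k_2(G)+1$.

Third, total positivity shows that a join satisfying this inequality lifts whenever its factors do.

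\section{Auxiliary Lemmas}\label{sec:aux}

Let $F_1,F_2$ be nonzero polynomials with nonnegative coefficients. Write $F_1\preceq F_2$ if
\[
k_j(F_1)k_i(F_2)\le k_i(F_1)k_j(F_2)\qquad\text{for all }i<j.
\]
Call a polynomial \emph{log-concave} if its coefficients form a nonnegative log-concave sequence without internal zeros. We use three standard facts~\cite{K}: the relation $\preceq$ is transitive; products of log-concave polynomials are log-concave; and multiplication by a log-concave polynomial preserves $\preceq$.

Put $\rho_j(F)=k_j(F)/k_{j-1}(F)$ when the denominator is positive. This ratio is monotone under $\preceq$. We have $1+aX\preceq1+a'X\preceq X$ for $0\le a\le a'$, and $1+uX+zX^2\preceq1+uX+z'X^2\preceq X^2$ for $0\le z\le z'$. It follows that
\begin{equation}\label{eq:order}
L_n(x)\preceq L_n(x')\preceq\dot L_n(x')\quad(x\le x'),\qquad
C_p(j)\preceq C_{p'}(j')\quad(p\le p',\ j\le j').
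\end{equation}
When $r$ is fixed, we write
\[
\phi_\Lambda=k_{r+1}-\Lambda k_r,\qquad \psi_\Lambda=k_r-\Lambda k_{r-1},\qquad\text{so that}\quad\phi_\Lambda(XF)=\psi_\Lambda(F).
\]

\begin{lemma}\label{lem:path}
Let $r\ge2$ and $p\ge r-1$, and let $H$ be a graph of order $n\ge r-1$ that lifts at $r$.
\begin{enumerate}
\item[(i)] If $L\in\cL_p^n$ and $k_r(L)=k_r(H)$, then $k_{r+1}(H)\ge k_{r+1}(L)$.
\item[(ii)] If $k_r(H)\ge k_r(T_{p+1}(n))$, then $\phi_\Lambda(H)\ge\phi_\Lambda(T_{p+1}(n))$ for $\Lambda=\rho_{r-1}(C_p(j_p(n)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $H$ by $L_n(x)$ with $x=x_r(H)$. In (ii), the difference $L_n(x)-T_{p+1}(n)$ is a nonnegative combination of polynomials $X^2C_{p'}(j)$ with $p'>p$ and $j\ge j_p(n)$. Now apply~\eqref{eq:order}.

Part (i) is clear unless $L$ lies beyond $T_p(n)$. In that case $T_p(n)-L$ is a nonnegative combination of polynomials $X^2C_p(j)$ with $j\ge n$. Also $T_p(n)-L_n(x)$ is a nonnegative combination of polynomials $X^2C_{p'}(j)$ with $p'<p$ and $j<n$. The two have the same coefficient of $X^r$. By~\eqref{eq:order}, the ratio $\rho_{r+1}$ is at least $\rho_{r-1}(C_p(n))$ for the first and at most this for the second.
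\end{proof}

\subsection{Links}\label{sec:links}

In this subsection $p\ge r\ge3$ are fixed, and we assume that every graph lifts at $r-1$. Abbreviate $y=k_{r-1}$, $w=k_r$ and $T_j=T_p(j)$. For $j\ge r-1$ put
\[
C_j=C_p(j),\quad c_j=|C_j|,\quad D_j=\lfloor j/p\rfloor,\quad\lambda_j=\rho_{r-1}(C_j),\quad
\sigma_j(H)=\psi_{\lambda_j}(H)-\psi_{\lambda_j}(C_j).
\]
The numbers $\lambda_j$ are positive and non-decreasing. The function $\sigma_j$ vanishes on $C_j(1+zX)$ for every real $z$, and in particular on $T_j$ and $T_{j+1}$. Hence
\begin{equation}\label{eq:sigma}
\sigma_{j+1}(H)-\sigma_j(H)=(\lambda_{j+1}-\lambda_j)\bigl(y(T_{j+1})-y(H)\bigr).
\end{equation}
Put $R_j^d=C_j(1+(d-c_j)X)$. For $d\le j$, this is the vertex $V_{p-1}^d(c_j)$ of $\cL_{p-1}^d$. This path starts at $R_d^d=T_d$. If $d\ge r-1$, then $y$ and $w$ decrease strictly to $-\infty$ along it, and $w$ is a concave function of $y$ by \eqref{eq:step} and~\eqref{eq:order}.

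If $Q$ is obtained from $C_j$ by removing one class, then expanding and using Newton's inequality gives
\begin{equation}\label{eq:U}
k_{r-2}(C_j)\,\psi_{\lambda_j}(X^2Q)=k_{r-2}(Q)^2-k_{r-1}(Q)k_{r-3}(Q)>0.
\end{equation}

\begin{lemma}\label{lem:below}
Let $H$ be a graph of order $d$ with $\sigma_j(H)<0$. Then $y(H)<y(T_d)$ and $w(H)<w(T_d)$. If $d\le j$, then also $y(H)<y(R_j^d)$ and $w(H)<w(R_j^d)$.
\end{lemma}

\begin{proof}
Since $T_{i+1}-T_i=XC_p(i)$, \eqref{eq:order} gives $\sigma_j(T_i)\ge0$ for all $i\ge0$. In particular $d\ge r-1$, as otherwise $H$ and $T_d$ both have $y=w=0$.

Suppose that $y(T_i)\le y(H)<y(T_{i+1})$ for some $i\ge d$. Add isolated vertices to $H$ until it has order $i$, and apply Lemma~\ref{lem:path}(ii) with parameters $r-1$ and $p-1$. The slope it provides is $\rho_{r-2}(Q)$ with $Q=C_{p-1}(c_i)$. This is at least $\lambda_i$, because $C_i\preceq XQ$. So in the $(y,w)$-plane, $H$ lies on or above the segment from $T_i$ to $T_{i+1}$. This gives $\sigma_j(H)\ge0$, a contradiction. Hence $y(H)<y(T_d)$.

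Take $L\in\cL_{p-1}^d$ with $y(L)=y(H)$. By Lemma~\ref{lem:path}(i) we have $\sigma_j(L)<0$. If $d\le j$, concavity shows that $\sigma_j\ge0$ on the part of the path from $T_d$ to $R_j^d$. So $y(H)<y(R_j^d)$. The inequalities for $w$ follow, since $\lambda_j>0$ and $\sigma_j\ge0$ at $T_d$ and $R_j^d$.
\end{proof}

If a graph $H$ of order $d$ has $w(H)<w(T_d)$, let $\wh H$ be the point of $\cL_{p-1}^d$ with $w(\wh H)=w(H)$. Call $H$ \emph{$j$-light} if $d\le j$ and $w(H)<w(R_j^d)$. By Lemma~\ref{lem:below}, a graph of order at most $j$ with $\sigma_j<0$ is $j$-light.

\begin{lemma}\label{lem:hat}
Let $H$ be a graph of order $d$ with $w(H)<w(T_d)$.
\begin{enumerate}
\item[(i)] We have $y(H)\le y(\wh H)$. If $H$ lifts at $r$, then $k_{r+1}(H)\ge k_{r+1}(\wh H)$.
\item[(ii)] Suppose that $j\ge p-1$ and that $H$ is $j$-light but not $(j+1)$-light. Then $D_{j+1}=D_j$, and there is a graph $Q$ with $C_j=Q(1+D_jX)$ and $C_{j+1}=Q(1+(D_j+1)X)$. Moreover,
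\[
\wh H=R_j^d-\gamma X^2Q=R_{j+1}^d+(j-d+1-\gamma)X^2Q\qquad\text{for some }0<\gamma\le j-d+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:path}, applied with parameters $(r-1,p-1)$ and $(r,p-1)$. In (ii) we have $R_j^d\ne R_{j+1}^d$, so $c_{j+1}=c_j+1$ and $D_{j+1}=D_j$. Thus $C_j$ has a class of size $D_j$. The point $\wh H$ lies on the segment from $R_j^d$ to $R_{j+1}^d$, which is described by~\eqref{eq:step}.
\end{proof}

\subsection{Joins}

Fix $r\ge3$. The first lemma is an instance of the variation-diminishing property.

\begin{lemma}\label{lem:PF}
Let $F$ have constant term $1$, order $n$ and nonnegative coefficients, with $x_2(F)\le\dots\le x_{r+1}(F)$. Let $Q$ be log-concave with constant term $1$. If $k_r(FQ)=k_r(L_n(\xi)Q)$, then $k_{r+1}(FQ)\ge k_{r+1}(L_n(\xi)Q)$.
\end{lemma}

\begin{proof}
Put $f_i=k_i(F-L_n(\xi))$ and $q_i=k_i(Q)$. Let $i_0\ge2$ be least with $x_{i_0}(F)\ge\xi$. The hypothesis forces $i_0\le r$. Then $f_i\le0$ for $i<i_0$, and $f_i\ge0$ for $i_0\le i\le r+1$.

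Let $\theta=q_{r+1-i_0}/q_{r-i_0}$, or $\theta=0$ if the denominator vanishes. By log-concavity, $f_i(q_{r+1-i}-\theta q_{r-i})\ge0$ for every $i\le r+1$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:products}
Every product $L_{n_1}(\xi_1)L_{n_2}(\xi_2)$ lifts at $r$.
\end{lemma}

\begin{proof}
Write the product as $QB_1B_2$, where $B_i=1+u_iX+z_iX^2$ are the blocks. Say that a block \emph{splits} if it equals $(1+aX)(1+a'X)$ for nonnegative integers $a,a'$. We may assume that the product has degree at least $r$.

Suppose that neither block splits, and that $\rho_{r-1}(QB_2)\le\rho_{r-1}(QB_1)$, say. Increase $z_1$ and decrease $z_2$, keeping $k_r$ fixed, until a block splits. The two ratios are the rates of change of $k_{r+1}$ against $k_r$ in the variables $z_1$ and $z_2$, respectively. The first ratio does not increase during this motion, and the second does not decrease. So $k_{r+1}$ does not increase.

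It therefore suffices to consider the compact set of polynomials $B\prod_i(1+a_iX)$ of order $n_1+n_2$, where $B$ is a block and the $a_i$ are positive integers. Among those with the given $k_r$ and no larger $k_{r+1}$, choose $F$ with $k_2$ maximal, and then with $k_3$ minimal. We show that $F$ lies on the path $L_{n_1+n_2}$, which proves the lemma.

Consider a factor $Y=(1+a_iX)B$, of order $N$. We have $x_2(Y)\le x_3(Y)$, by Theorem~\ref{thm:HHW} and linearity between consecutive integers. Also $k_3(Y)\le k_3(T_3(N))$ and $\deg Y\le3$, so all the positions of $Y$ are non-decreasing. By the intermediate value theorem, replacing $Y$ by some $L_N(\xi)$ with $x_2(Y)\le\xi\le x_3(Y)$ preserves $k_r(F)$. By Lemma~\ref{lem:PF} this does not increase $k_{r+1}(F)$. The choice of $F$ now forces $Y=L_N(x_2(Y))$.

Suppose that $B=1+uX+zX^2$ does not split. Then $u=D+b$ and $(D+1)(b-1)<z<Db$ for unique integers $D\ge b\ge1$. Comparing the factorizations of $Y$ and $L_N(x_2(Y))$ gives $a_i\in\{D,D+1\}$ for every $i$, as required.

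If $B$ splits, then $F$ is complete multipartite, and the argument applies to any three of its classes. The two largest of the three differ in size by at most one. So all classes except a smallest one are balanced, as required.
\end{proof}

\begin{lemma}\label{lem:join}
Assume that every graph lifts at $2,\dots,r-1$. Let $G$ be the join of two graphs $G_1,G_2$ that lift at $r$. If $x_r(G)\le k_2(G)+1$, then $G$ lifts at $r$.
\end{lemma}

\begin{proof}
For $\ell=1,2$ put $n_\ell=|G_\ell|$, $e_\ell=k_2(G_\ell)$ and $A_\ell=L_{n_\ell}(e_\ell)$. By Lemma~\ref{lem:products}, it suffices to find a product $L_{n_1}(\xi_1)L_{n_2}(\xi_2)$ with the same $k_r$ as $G$ and no larger $k_{r+1}$. If one factor is complete, then it equals $A_\ell$, and we apply Lemma~\ref{lem:PF} to the other.

Otherwise put $\delta_\ell=L_{n_\ell}(e_\ell+1)-A_\ell$ and $\Delta_\ell=G_\ell-A_\ell$. The coefficients of $\Delta_\ell$ up to degree $r+1$ are nonnegative. Set
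\[
M=k_r(G)-k_r(A_1A_2),\qquad M_1=k_r(\delta_1A_2),\qquad M_2=k_r(A_1\delta_2).
\]
The graph $(A_1+\delta_1)A_2$ has $k_2(G)+1$ edges, so it has at least $h_r(|G|,k_2(G)+1)\ge k_r(G)$ copies of $K_r$. Thus $M\le M_1$, and likewise $M\le M_2$.

If $M=0$, take the product $A_1A_2$. Otherwise we may assume by symmetry that
\[
\theta:=\rho_{r+1}(\delta_1A_2)\le\rho_{r+1}(A_1\delta_2).
\]
We show that $\phi_\theta$ is nonnegative on each term of
\[
G-A_1A_2=\Delta_1A_2+A_1\Delta_2+\Delta_1\Delta_2.
\]
Then $L_{n_1}(e_1+M/M_1)A_2$ is the required product.

We have $k_r(\Delta_1A_2)=\omega M_1$ for some $\omega\in[0,1]$. Lemma~\ref{lem:PF} with $\xi=e_1+\omega$ gives $\phi_\theta(\Delta_1A_2)\ge0$. The second term is treated in the same way.

For the third term, note that modulo $X^{r+2}$,
\[
\Delta_\ell=\int_{e_\ell}^{x_{r+1}(G_\ell)}\delta_{\ell,\xi}\,d\xi .
\]
Here $\delta_{\ell,\xi}$ is $\dot L_{n_\ell}(\xi)$ with its terms of degree less than $i_\ell(\xi)=\min\{i:x_i(G_\ell)>\xi\}$ deleted. It is a right-continuous step function of $\xi$. Each nonzero $\delta_{\ell,\xi}$ is log-concave, and $\delta_{\ell,\xi}\succeq\dot L_{n_\ell}(\xi)\succeq A_\ell$.

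Consider a nonzero product $\delta_{1,\xi}\delta_{2,\xi'}$. If $\xi<e_1+1$, it is $\succeq\delta_1A_2$. If $\xi'<e_2+1$, it is $\succeq A_1\delta_2$. In both cases $\phi_\theta$ is nonnegative on it. It remains to show that the product has no $X^r$ term when $\xi\ge e_1+1$ and $\xi'\ge e_2+1$.

Suppose that it has one. Then $k_r(\Delta_1\Delta_2)>0$, and $i_1(\xi)+i_2(\xi')\le r$. Put
\[
a_i=k_i(\delta_1)k_{r-i}(A_2),\qquad a_i'=k_i(A_1)k_{r-i}(\delta_2).
\]
Let $S_<,S_\ge$ be the sums of the $a_i$ over $i<i_1(\xi)$ and $i\ge i_1(\xi)$, and define $S'_<,S'_\ge$ similarly. Since $A_\ell\preceq\delta_\ell$, we have $a_ia'_j\le a_ja'_i$ for $i<j$. Hence $S_<S'_\ge\le S_\ge S'_<$, so $S_<\le S'_<$ or $S'_\ge\le S_\ge$. The coefficients of $\Delta_1$ and $\Delta_2$ are at least those of $\delta_1$ and $\delta_2$ from degrees $i_1(\xi)$ and $i_2(\xi')$ on. Therefore
\[
M>k_r(\Delta_1A_2)+k_r(A_1\Delta_2)\ge S_\ge+S'_<\ge\min\{M_1,M_2\},
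\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:lift}}\label{sec:proof}

Suppose that the theorem fails. Choose a graph $G$ that does not lift at $r$, with $r$ minimal and then with $n=|G|$ minimal. By Theorem~\ref{thm:HHW}, $r\ge3$. Put $e=k_2(G)$, $x=x_r(G)$ and $L=L_n(x)$. Then
\[
k_r(G)=k_r(L),\qquad k_{r+1}(G)<k_{r+1}(L),\qquad e\le x,
\]
the last by the minimality of $r$.

Since $k_{r+1}(L)>0$, there are $p\ge r$ and $j_p(n)\le m<n$ such that $L$ lies on the segment from $V_p^n(m)$ to $V_p^n(m+1)$ and is not the latter point. We use the notation of Section~\ref{sec:links} for this $p$, and write $V_j^N=V_p^N(j)$. Put
\[
C=C_m,\qquad D=D_m,\qquad\lambda=\lambda_m,\qquad\kappa=k_{r-2}(C),\qquad b=n-m.
\]
Then $1\le b\le D$ and $L=CB$, where
\[
B=(1+DX)(1+bX)-qX^2=(1+(D+1)X)(1+(b-1)X)+\tau X^2
\]
with $q\ge0$, $\tau>0$ and $q+\tau=D-b+1$.

Define $E_j(F)=\phi_{\lambda_j}(F)-\phi_{\lambda_j}(V_j^{|F|})$. It vanishes when $F$ is $C_j$ times a block. Since $V_j^n-V_j^{n-1}=XT_j$, we have
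\begin{equation}\label{eq:delete}
E_j(G)=E_j(G-v)+\sigma_j(N(v)).
\end{equation}
The sign of $\phi_{\lambda_j}(X^2C_i)$ is that of $\lambda_i-\lambda_j$, so \eqref{eq:step} gives
\begin{equation}\label{eq:negative}
E_j(G)<E_j(L)\le0\qquad\text{for all }j\ge j_p(n)-1.
\end{equation}
For a vertex $v$ of degree $d(v)$, let $i(v)$ be the least $i\ge j_p(n-1)$ with $k_r(G-v)>k_r(V_{i+1}^{n-1})$.

\begin{claim}\label{cl:vertex}
Every vertex $v$ satisfies $E_{i(v)}(G-v)\ge0$ and $\sigma_{i(v)}(N(v))<0$. Consequently $y(N(v))<y(T_{d(v)})$, and $N(v)$ is $d(v)$-light.
\end{claim}

\begin{proof}
The first inequality is Lemma~\ref{lem:path} for $G-v$. The second follows from \eqref{eq:delete} and~\eqref{eq:negative}, since $j_p(n-1)\ge j_p(n)-1$. Now apply Lemma~\ref{lem:below}.
\end{proof}

Call $W\subseteq V(G)$ a \emph{factor} if it is completely joined to $V(G)\setminus W$.

\begin{claim}\label{cl:peel}
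Let $W$ be a factor whose vertices have degree at most $j$, and let $F$ be $G$, or $G-v$ with $v\in W$. Suppose that $j\ge j_p(|F|)$. Call $H\subseteq V(F)$ \emph{admissible} if $|H|<n$ and $H\supseteq V(G)\setminus W$.
\begin{enumerate}
\item[(i)] Let $k\ge j$, $\Lambda\ge\lambda_k$ and $\mu\le\psi_\Lambda(T_k)$. Suppose that $\psi_\Lambda(\wh H)\ge\mu$ for every admissible $k$-light set $H$. Then every such $H$ satisfies
\[
\phi_\Lambda(F)\ge\phi_\Lambda(\wh H)+(|F|-|H|)\mu.
\]
\item[(ii)] If $k_r(F)\ge k_r(V_j^{|F|})$ and some admissible set is $j$-light, then $E_j(F)\ge0$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Delete the vertices of $F$ outside $H$ one at a time. This gives $F=H+X\sum_iH_i$, where $H_i$ is the link of the $i$-th vertex when it is deleted. Each $H_i$ is admissible and has order at most $k$. By Claim~\ref{cl:vertex}, $y(H_i)\le y(T_k)$.

If $H_i$ is $k$-light, then $\psi_\Lambda(H_i)\ge\psi_\Lambda(\wh{H_i})\ge\mu$ by Lemma~\ref{lem:hat}(i). Otherwise $\sigma_k(H_i)\ge0$, and
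\[
\psi_\Lambda(H_i)-\psi_\Lambda(T_k)=\sigma_k(H_i)+(\Lambda-\lambda_k)\bigl(y(T_k)-y(H_i)\bigr)\ge0.
\]
Finally, $H$ lifts at $r$, so $\phi_\Lambda(H)\ge\phi_\Lambda(\wh H)$.

(ii) No set is $k$-light for all large $k$. Let $k\ge j$ be largest such that some admissible set is $k$-light. By Lemma~\ref{lem:hat}(ii) and~\eqref{eq:U}, each such set has $\sigma_k(\wh H)<0$ and $y(\wh H)<y(T_k)$. Choose one, of order $d$, that maximizes
\[
\Lambda=\frac{w(T_k)-w(\wh H)}{y(T_k)-y(\wh H)}>\lambda_k.
\]
Then (i) applies with $\mu=\psi_\Lambda(T_k)=\psi_\Lambda(\wh H)$. Lemma~\ref{lem:hat}(ii) gives
\[
\wh H(1+D_kX)=T_k(1+(d-c_k)X)-\gamma X^2C_k,\qquad\gamma>0.
\]
Applying $\phi_\Lambda$ yields $\phi_\Lambda(\wh H)\ge\phi_\Lambda(T_k)+(d-k)\mu$. By (i) and~\eqref{eq:step},
\[
\phi_\Lambda(F)\ge\phi_\Lambda(V_k^{|F|})\ge\phi_\Lambda(V_j^{|F|}).
\]
Since $\Lambda\ge\lambda_j$ and $k_r(F)\ge k_r(V_j^{|F|})$, it follows that $E_j(F)\ge0$.
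\end{proof}

Let $W_-$ be the set of vertices whose links are $m$-light, and let $W_+$ be its complement.

\begin{claim}\label{cl:split}
All degrees are at most $m$, and no proper subset of $V(G)$ is $(m+1)$-light. The sets $W_-$ and $W_+$ are factors. If $v\in W_+$, then $N(v)$ is $(m-1)$-light and $E_{m-1}(G-v)\ge0$.
\end{claim}

\begin{proof}
We have $k_r(G)>k_r(V_j^n)$ for $j\ge m+1$. If the maximum degree $j$ exceeded $m$, then Claim~\ref{cl:vertex} would give a $j$-light link. Claim~\ref{cl:peel}(ii) with $F=G$ and $W=V(G)$ would then contradict~\eqref{eq:negative}. The same argument with $j=m+1$ excludes $(m+1)$-light sets.

Let $j\in\{m-1,m\}$, let $W$ be a factor with degrees at most $j$, and let $v\in W$. We observe:
\begin{quote}
$(*)$\quad If $i(v)\ge j$, or if $v$ has a non-neighbor with a $j$-light link, then $N(v)$ is $j$-light.
\end{quote}
Indeed, if $i(v)\ge j$, then $\sigma_j(N(v))<0$ by Claim~\ref{cl:vertex} and~\eqref{eq:sigma}. Otherwise $k_r(G-v)>k_r(V_j^{n-1})$, and the link of the non-neighbor is admissible in $G-v$. So $E_j(G-v)\ge0$ by Claim~\ref{cl:peel}(ii), and again $\sigma_j(N(v))<0$ by~\eqref{eq:delete} and~\eqref{eq:negative}.

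Taking $j=m$ and $W=V(G)$ shows that $W_-$ and $W_+$ are factors, and that $i(v)\le m-1$ on $W_+$. By Claim~\ref{cl:vertex}, the degrees in $W_+$ are at most $m-1$. Let $W'$ consist of the vertices of $W_+$ whose links are not $(m-1)$-light. By $(*)$ with $j=m-1$ and $W=W_+$, the set $W'$ is a factor, and $i(v)\le m-2$ on $W'$.

Suppose that $W'\ne\emptyset$. Choose $v\in W'$ maximizing $y(N(v))$, and put $H=N(v)$, $d=d(v)$, $a=n-d$ and $i=i(v)$. Every $r$-clique of $G-v$ lies in $H$ or contains one of the $a-1$ non-neighbors of $v$, all of which belong to $W'$. Hence
\begin{equation}\label{eq:max}
k_r(V_{i+1}^{n-1})<k_r(G-v)\le w(H)+(a-1)y(H).
\end{equation}
Note that $n-1-i\le D_i$, because $i\ge j_p(n-1)$.

If $a\ge D_i+2$, then $d\le i$. By Lemma~\ref{lem:below}, the right side of~\eqref{eq:max} is less than
\[
k_r\bigl(C_i(1+(d-c_i)X)(1+(a-1)X)\bigr).
\]
On the other hand, $V_{i+1}^{n-1}=C_i(1+(D_i+1)X)(1+(n-2-i)X)$. The two pairs of class sizes have the same sum, and $a-1\ge D_i+1\ge n-2-i$. So the displayed quantity is at most $k_r(V_{i+1}^{n-1})$, a contradiction.

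Thus $a-1\le D_i\le D_{m-1}$. Put $H^*=C_{m-1}(1+bX)$, so that
\[
V_{m-1}^{n-1}=H^*(1+D_{m-1}X),\qquad V_m^n=V_{m-1}^{n-1}+XH^*.
\]
Since $k_r(G)\le k_r(V_m^n)$ and $k_r(G-v)>k_r(V_{m-1}^{n-1})$, we have $y(H)<y(H^*)$. Then~\eqref{eq:max} gives $w(H)\ge w(H^*)$. As $G-v$ lifts at $r$,
\[
k_{r+1}(G)=k_{r+1}(G-v)+w(H)\ge k_{r+1}(V_{m-1}^{n-1})+w(H^*)=k_{r+1}(V_m^n)\ge k_{r+1}(L).
\]
This contradiction shows that $W'=\emptyset$.

Finally, let $v\in W_+$. If $i(v)=m-1$, then $E_{m-1}(G-v)\ge0$ by Claim~\ref{cl:vertex}. If $i(v)<m-1$, the same follows from Claim~\ref{cl:peel}(ii), using $W=W_+$ and the admissible set $N(v)$.
\end{proof}

We now sum over the links. Let $n_-$ and $n_+$ count the vertices of $C$ in classes of size $D$ and $D+1$, respectively. Let $Q_-$ and $Q_+$ be obtained from $C$ by removing one such class. By Claim~\ref{cl:split} and Lemma~\ref{lem:hat}(ii),
\[
\wh{N(v)}=R_m^{d(v)}\pm\gamma_vX^2Q_\pm\qquad\text{for }v\in W_\pm,\quad\text{where }\gamma_v\ge0.
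\]
If $C$ has no class of one of the two sizes, then the corresponding set $W_\pm$ is empty, and we omit the corresponding terms below. Put
\[
H_-=Q_-B=R_m^{n-D}-qX^2Q_-,\qquad H_+=Q_+B=R_m^{n-D-1}+\tau X^2Q_+,
\]
\[
\Gamma_-=\sum_{v\in W_-}\gamma_v-qn_-,\qquad\Gamma_+=\sum_{v\in W_+}\gamma_v-\tau n_+,
\]
and let $\beta_\pm=k_{r-3}(Q_\pm)$ and $U_\pm=\psi_\lambda(X^2Q_\pm)$. The numbers $\beta_\pm$ and $U_\pm$ are positive.

\begin{claim}\label{cl:sum}
Both class sizes occur in $C$, both $\Gamma_-$ and $\Gamma_+$ are positive, and
\begin{equation}\label{eq:two}
\beta_+\Gamma_+-\beta_-\Gamma_-\ge2(x-e)\kappa\ge0,\qquad U_+\Gamma_+<U_-\Gamma_-.
\end{equation}
\end{claim}

\begin{proof}
We have $dL/dX=n_-H_-+n_+H_++C\,dB/dX$. Apart from their $X^2Q_\pm$ terms, both this polynomial and $\sum_v\wh{N(v)}$ are $C$ times a linear polynomial. Both have constant term $n$, and their coefficients of $X$ are $2x$ and $2e$. Thus
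\[
Z:=\sum_v\wh{N(v)}-\frac{dL}{dX}=-2(x-e)XC+\Gamma_+X^2Q_+-\Gamma_-X^2Q_-.
\]
By Lemma~\ref{lem:hat}(i), $y(Z)\ge rk_r(G)-rk_r(L)=0$. Also $w(Z)=(r+1)(k_{r+1}(G)-k_{r+1}(L))<0$. The inequalities $y(Z)\ge0$ and $\psi_\lambda(Z)<0$ give~\eqref{eq:two}.

If a class size is missing, the two parts of~\eqref{eq:two} contradict each other. So both sizes occur. Now $Q_+\preceq Q_-$, and hence $U_+/\beta_+\le U_-/\beta_-$. If $\Gamma_-\le0$, then
\[
U_-\Gamma_-\le\frac{U_+}{\beta_+}\beta_-\Gamma_-\le U_+\Gamma_+,
\]
contrary to~\eqref{eq:two}. So $\Gamma_->0$, and then $\Gamma_+>0$.
\end{proof}

In particular $W_-$ and $W_+$ are nonempty, so $G$ is a join. It remains to bound $x-e$.

We use a count of Moon--Moser type~\cite{MM}. For each vertex $v$ we have $k_r(G)\le w(N(v))+\sum_{u\notin N(v)}y(N(u))$, where the sum includes $u=v$. Summing over a factor $W$ and using Lemma~\ref{lem:hat}(i) gives
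\begin{equation}\label{eq:MM}
\sum_{v\in W}k_r\Bigl(\wh{N(v)}\bigl(1+(n-d(v))X\bigr)\Bigr)\ge|W|\,k_r(L).
\end{equation}

\begin{claim}\label{cl:plus}
We have $\sum_{v\in W_+}\gamma_v\le\tau|W_+|$.
\end{claim}

\begin{proof}
Here $C_{m-1}=Q_+(1+DX)=C-XQ_+$. For $v\in W_+$ put $\nu_v=d(v)-(n-D-1)$ and $\pi_v=\tau-\nu_v-\gamma_v$. Then
\[
\wh{N(v)}=H_++\nu_vXC_{m-1}-\pi_vX^2Q_+.
\]
Since $L=C_{m-1}B+XH_+$, we have $E_{m-1}(L)=\sigma_{m-1}(H_+)$. By Claim~\ref{cl:split} and~\eqref{eq:delete},
\[
\sigma_{m-1}(\wh{N(v)})\le\sigma_{m-1}(N(v))\le E_{m-1}(G)<\sigma_{m-1}(H_+).
\]
So $\pi_v>0$ by~\eqref{eq:U}. The term of $v$ in~\eqref{eq:MM} is therefore at most
\[
k_r\bigl((H_++\nu_vXC_{m-1})(1+(D+1-\nu_v)X)\bigr)\le k_r(L)+\nu_v\bigl(y(T_m)-y(H_+)\bigr).
\]
Moreover, $y(H_+)\le y(C_{m-1}(1+bX))<y(T_m)$. Hence $\sum_v\nu_v\ge0$. As $\gamma_v<\tau-\nu_v$, the claim follows.
\end{proof}

\begin{claim}\label{cl:minus}
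We have $\sum_{v\in W_-}\gamma_v\le q|W_-|$.
\end{claim}

\begin{proof}
Write $K(\nu,\pi)=H_-+\nu XC+\pi X^2Q_-$, so that $T_m=K(D-b,q)$. No $m$-light set $H$ is $(m+1)$-light. So Lemma~\ref{lem:hat}(ii) gives $\wh H=K(\nu,\pi)$, where
\[
\nu=|H|-(n-D)\in\mathbb Z,\qquad\nu-\tau\le\pi<q.
\]
For $H=N(v)$ with $v\in W_-$, we have $\pi=q-\gamma_v$. Since $\kappa\ge D\beta_-$ and $q,\tau\le D$, the integrality of $\nu$ gives
\[
\nu\bigl(y(\wh H)-y(H_-)\bigr)=\nu(\nu\kappa+\pi\beta_-)\ge0.
\]
Therefore
\begin{align*}
k_r\bigl(\wh H(1+(D-\nu)X)\bigr)&=k_r(L)+\pi\kappa+\nu\bigl(y(T_m)-y(\wh H)\bigr)\\
&\le k_r(L)+\pi\kappa+\nu\bigl(y(T_m)-y(H_-)\bigr).
\end{align*}

Suppose that the claim fails, so that the average of $\pi$ over $W_-$ is negative. Since $y(T_m)\ge y(H_-)$, \eqref{eq:MM} shows that the average of $\nu$ is positive.

Let $\mathcal S$ consist of $(D-b,q)$ and the points $(\nu,\pi)$ of all $m$-light sets. Let $(\nu_0,\eta)$ minimize $\pi$ over the part of the convex hull of $\mathcal S$ where $\nu\ge0$. Then $\eta<0$. By linear programming duality, there is $\vartheta\ge0$ such that $\vartheta\nu_0=0$ and $\pi\ge\eta+\vartheta\nu$ throughout $\mathcal S$. The point $(\nu_0,\eta)$ is a convex combination of points of $\mathcal S$ on the line $\pi=\eta+\vartheta\nu$, at least one of which comes from a light set.

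Define $\Lambda$ by $\psi_\Lambda(XC+\vartheta X^2Q_-)=0$. By~\eqref{eq:U}, $\Lambda\ge\lambda$ and $\psi_\Lambda(X^2Q_-)>0$. So $\psi_\Lambda(K(\nu,\pi))$ takes a constant value $\mu$ on the line, and it is at least $\mu$ throughout $\mathcal S$. Consider the affine function
\[
f(\nu)=\phi_\Lambda\bigl(K(\nu,\eta+\vartheta\nu)\bigr)+(D-\nu)\mu.
\]
For a light set on the line, Claim~\ref{cl:peel}(i) gives $f(\nu)\le\phi_\Lambda(G)<\phi_\Lambda(L)$. If $(D-b,q)$ is on the line, then $f(D-b)=\phi_\Lambda(L+qX^2C)\le\phi_\Lambda(L)$. Hence $f(\nu_0)<\phi_\Lambda(L)$.

On the other hand,
\[
f(0)=\phi_\Lambda\bigl(K(0,\eta)(1+DX)\bigr)=\phi_\Lambda(L+\eta X^2C)\ge\phi_\Lambda(L).
\]
So $\nu_0>0$, which forces $\vartheta=0$ and $\Lambda=\lambda$. But then $f$ has slope $\psi_\lambda(C)-\mu=\psi_\lambda(T_m)-\mu\ge0$. Thus $f(\nu_0)\ge f(0)\ge\phi_\Lambda(L)$, a contradiction.
\end{proof}

We can now complete the proof. Since $\Gamma_->0$, Claim~\ref{cl:minus} gives $|W_-|>n_-$. As $n=n_-+n_++D+b$, Claim~\ref{cl:plus} yields
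\[
\Gamma_+\le\tau(|W_+|-n_+)\le(D-b+1)(D+b)\le D(D+1).
\]
The right side of~\eqref{eq:U} is a polynomial in the class sizes of $Q$, of degree at most two in each. Its coefficients are nonnegative: a monomial with $2l$ variables of exponent one has coefficient $0$ or $\binom{2l}{l}-\binom{2l}{l-1}$. We obtain $Q_-$ from $Q_+$ by enlarging one class from $D$ to $D+1$. Hence
\[
\frac{U_+}{U_-}\ge\frac{D^2}{(D+1)^2}>1-\frac2{D+1},\qquad\beta_-\ge\beta_+.
\]
Also $\kappa\ge(D+1)\beta_+$. Now~\eqref{eq:two} gives
\[
2(x-e)\le\frac{\beta_+}{\kappa}(\Gamma_+-\Gamma_-)\le\frac{\beta_+}{\kappa}\,\Gamma_+\Bigl(1-\frac{U_+}{U_-}\Bigr)\le\frac{2D}{D+1}<2.
\]
Thus $x_r(G)<k_2(G)+1$. The graph $G$ is the join of $W_-$ and $W_+$, both of which lift at $r$ by the minimality of $n$. By Lemma~\ref{lem:join}, $G$ lifts at $r$. This contradiction proves Theorem~\ref{thm:lift}, and with it Theorem~\ref{thm:main}. \qed

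\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:main} determines the least number of $t$-cliques in an $n$-vertex graph with at least $M$ copies of $K_s$ whenever $M=h_s(n,e)$ for an integer $e$. For $s\ge3$ and other values of $M$, it gives a lower bound that need not be attained.

That bound cannot simply be rounded up to the next Lov\'asz--Simonovits graph. Let $n=3a$ with $a\ge2$, and let $e=3a^2$. Add an edge $uv$ inside a class of $T_3(n)$, and delete an edge from $u$ to another class. The resulting graph has $a^3+a-1>h_3(n,e)$ triangles, but only $a^2-a<h_4(n,e+1)$ copies of $K_4$. The exact minimum for these intermediate values remains open.

We have also not described the cases of equality. The graphon rigidity results of~\cite{MWZ,LLZ} suggest the following question.

\begin{problem}
Let $3\le s<t$, and let $G$ be an $n$-vertex graph with $k_s(G)=h_s(n,x)$ and $k_t(G)=h_t(n,x)>0$. Must $G$ have exactly $x$ edges?
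\end{problem}

A positive answer would identify the graphs attaining equality in Theorem~\ref{thm:main} with the extremal graphs of the edge problem. Those are classified in~\cite{HHW} for fixed $t$ and large $n$.

\begin{thebibliography}{99}
\bibitem{BR} G. Blekherman and A. Raymond, The lower boundary of the $\{K_2,K_p,K_q\}$-profile, arXiv:2611.16140, 2026.
\bibitem{B} B. Bollob\'as, On complete subgraphs of different orders, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.
\bibitem{HHW} J. Hou, C. Hu and H. Wang, A proof of the Lov\'asz--Simonovits conjecture, arXiv:2612.39264, 2026.
\bibitem{K} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.
\bibitem{LLZ} H. Li, H. Liu and Y. Zhang, A higher-order clique density theorem, arXiv:2607.06545, 2026.
\bibitem{LPS} H. Liu, O. Pikhurko and K. Staden, The exact minimum number of triangles in graphs with given order and size, \emph{Forum Math. Pi} 8 (2020), e8.
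\bibitem{LP} X. Liu and O. Pikhurko, A note on extremal constructions for the Erd\H{o}s--Rademacher problem, \emph{Combin. Probab. Comput.} 34 (2025).
\bibitem{LS} L. Lov\'asz and M. Simonovits, On the number of complete subgraphs of a graph II, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.
\bibitem{MWZ} J. Ma, T. Wang and T. Zhu, On clique-to-clique densities, arXiv:2606.31967, 2026.
\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.
\bibitem{N} V. Nikiforov, The number of cliques in graphs of given order and size, \emph{Trans. Amer. Math. Soc.} 363 (2011), 1599--1618.
\bibitem{Ra} A. A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.
\bibitem{Re} C. Reiher, The clique density theorem, \emph{Ann. of Math.} 184 (2016), 683--707.
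\bibitem{T} P. Tur\'an, Eine Extremalaufgabe aus der Graphentheorie, \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.
\bibitem{Z} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.
\end{thebibliography}

\end{document}
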